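\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm-intro}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\KAut}{KAut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\cO}{\mathcal O}

\begin{document}
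\title[Real structures on non-projective manifolds]{Real structures on non-projective surfaces\\ and K\"ahler threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a non-projective compact complex surface, minimal or not, has only finitely many real structures up to equivalence, and that the same holds for a non-projective compact K\"ahler threefold. Both dimensions are optimal. The reason is that the group of components of the automorphism group is virtually polycyclic. For surfaces of class VII we use the recently announced global spherical shell theorem. Independently of that theorem, we prove the Tits alternative for the automorphism groups of all compact complex surfaces.
\end{abstract}

\maketitle

\section*{Introduction}
A compact complex manifold need not be algebraic to be defined over $\R$. For instance, the Hopf surface $(\C^2\setminus\{0\})/(v\sim 2v)$ carries the two antiholomorphic involutions induced by $(z,w)\mapsto(\bar z,\bar w)$ and $(z,w)\mapsto\sqrt2\,(\bar z,\bar w)$. They are essentially different, since only the first has fixed points.

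All manifolds below are connected. A \emph{real structure} on a compact complex manifold $X$ is an antiholomorphic involution of $X$. More generally, let $\KAut X$ be the group of all holomorphic or antiholomorphic automorphisms of $X$. A \emph{Klein action} of a finite group $G$ is a morphism $G\to\KAut X$. Two real structures, or two Klein actions, are \emph{equivalent} if they are conjugate under $\Aut X$.

Kharlamov \cite[\S3.2]{Kh} calls \emph{individual finiteness} the property of having finitely many real structures up to equivalence. For projective varieties it is now well understood. It holds for minimal algebraic surfaces \cite[Appendix D]{DIK} and for rational surfaces without automorphisms of positive entropy \cite{Be}. Lesieutre \cite{Le} showed that it fails in general, and it already fails for some blow-ups of K3 surfaces \cite{DO} and some rational surfaces \cite{DOY}. By \cite{DGLOWY}, a projective surface for which it fails is rational, or is a non-minimal surface birational to a K3 or Enriques surface. This leaves the non-algebraic part of the Enriques--Kodaira classification.

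\smallskip
\textbf{Problem.} \emph{Can a non-projective compact complex surface have infinitely many non-equivalent real structures? In which dimensions can a non-projective manifold, or a non-projective K\"ahler manifold, have infinitely many?}
\smallskip

As far as we know, earlier results concern particular families. Cattaneo and Fu \cite{CF} proved finiteness for all compact hyperk\"ahler manifolds, Khaled \cite{Kd} classified the real structures on primary Hopf surfaces, and Frediani \cite{Fr} studied real Kodaira surfaces.

The problem is one about the Lie group $\Aut X$, which fits in the exact sequence
\[1\longrightarrow\Aut^0X\longrightarrow\Aut X\longrightarrow\pi_0(\Aut X)\longrightarrow1.\]
Let $\Aut^*X$ be the image of $\Aut X$ in $\GL(H^2(X,\Q))$. If $X$ is K\"ahler, the morphism $\pi_0(\Aut X)\to\Aut^*X$ has finite kernel, by Fujiki \cite{Fu} and Lieberman \cite{Li}. Without a K\"ahler metric this is false, even for blow-ups of Hopf surfaces. Finite subgroups of $\Aut X$ for arbitrary surfaces were studied by Prokhorov and Shramov \cite{PS}, and solvable subgroups by Jia \cite{Ji}. Our main result is the following.

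\begin{thm-intro}\label{main}
Let $X$ be a compact complex surface or a compact K\"ahler threefold, and assume that $X$ is not projective. Then $\pi_0(\Aut X)$ is virtually polycyclic, and each finite group has finitely many Klein actions on $X$ up to equivalence. In particular, $X$ has finitely many real structures up to equivalence.
\end{thm-intro}

So the list of \cite{DGLOWY} quoted above is valid for all compact complex surfaces. We also give non-projective examples with infinitely many real structures in every dimension $\geq3$, and K\"ahler ones in every dimension $\geq4$. This answers both questions.

One input of the proof is a recent preprint. The global spherical shell theorem, announced in \cite{Op}, states that every minimal surface of class VII with $b_2>0$ contains a global spherical shell, that is, is a Kato surface. We use it once, to know that the list of minimal surfaces in \S\ref{ss:surfaces} is complete. Without it, Theorem \ref{main} is proved for all $X$ except possible counterexamples to that statement and their blow-ups.

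In Section \ref{sec:aut} we study $\pi_0(\Aut X)$, and in Section \ref{sec:proof} we deduce Theorem \ref{main}. Section \ref{sec:other} contains the examples. There we also prove, without using \cite{Op}, that a minimal surface of class VII with $b_2>0$ has a virtually solvable automorphism group. This gives the Tits alternative for all surfaces, in the case left open in \cite[Remark 1.12]{Ji}.

\section{The group of components of $\Aut X$}\label{sec:aut}
Lie groups are assumed to have countably many components. Recall that the class of virtually polycyclic groups is stable under subgroups, quotients and extensions, and that it contains every virtually solvable subgroup of $\GL_m(\Z)$ by a theorem of Malcev \cite[Ch.~1--2]{Se}.

\begin{defn}
A Lie group $L$ is \emph{of type $(P)$} if $\pi_0(L)$ is virtually polycyclic. It is \emph{of type $(S)$} if moreover $L^0$ is solvable.
\end{defn}

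\begin{lem}\label{lem:lie}
\begin{enumerate}
\item Let $L'\to L$ be a morphism of Lie groups whose image has finite index. If $L'$ is of type $(P)$, or of type $(S)$, then so is $L$.
\item A closed subgroup $H$ of a group $L$ of type $(S)$ is of type $(S)$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) By Baire's theorem the morphism is open, so it maps $L'^0$ onto $L^0$.

(2) A closed subgroup of a connected solvable Lie group has a finitely generated group of components \cite[Ch.~III]{Ra}. This applies to every group between $H^0$ and $H\cap L^0$. Hence all subgroups of the solvable group $(H\cap L^0)/H^0$ are finitely generated, and it is polycyclic. Finally, $H/(H\cap L^0)$ embeds in $\pi_0(L)$.
\end{proof}

\subsection{Surfaces}\label{ss:surfaces}
The K\"ahler case is known.

\begin{prop}[{\cite[Lemma 3.6]{CD}}]\label{prop:CD}
If $X$ is a non-projective compact K\"ahler surface, then $\Aut^*X$ is virtually abelian.
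\end{prop}

\begin{thm}\label{thm:surfaces}
If $X$ is a non-projective compact complex surface, then $\Aut X$ is of type $(P)$.
\end{thm}

For several families of minimal surfaces the automorphism groups have been computed, see \cite{Bo,Na,Pi}. We give short arguments which provide what is needed for blow-ups as well.

\begin{proof}
If $X$ is K\"ahler, apply Proposition \ref{prop:CD} and the theorems of Fujiki--Lieberman and Malcev. A minimal non-K\"ahler surface is an elliptic surface of Kodaira dimension $0$ or $1$, an Inoue surface with $b_2=0$, a Hopf surface, or a surface of class VII with $b_2>0$ \cite{BHPV,Te}. In the last case it is a Kato surface by \cite{Op}. In Steps 1 to 4 we prove the following claim.

\smallskip
$(*)$ \emph{If $X$ is minimal and not K\"ahler, then $\Aut X$ is of type $(P)$, and the stabilizer of each point of $X$ is of type $(S)$.}
\smallskip

\noindent By Lemma \ref{lem:lie}, $(*)$ holds whenever $\Aut X$ is of type $(S)$.

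\medskip\noindent\textbf{Step 1: elliptic surfaces of Kodaira dimension $\geq0$.}
Such a surface has a finite \'etale cover $X'$ which is a principal bundle, under an elliptic curve $E$, over a curve $B$ of genus $\geq1$ \cite[\S7]{Wa}. Finite \'etale covers of $X'$ have the same form, so we may assume that $\pi_1(X')$ is characteristic in $\pi_1(X)$. Then $\Aut X$ is a quotient of the normalizer of the deck group in $\Aut X'$. By Lemma \ref{lem:lie}, it suffices to show that $\Aut X'$ is of type $(S)$.

Since $X'$ is not projective, its only irreducible curves are the fibres, so automorphisms preserve the fibration. Their linear part along the fibres lies in the finite group $\Aut(E,0)$. Hence a subgroup of finite index commutes with $E$.

If $B$ has genus $\geq2$, a subgroup of finite index also acts trivially on $B$. It is the group of holomorphic maps $B\to E$, an extension of the lattice $\Hom(\mathrm{Jac}\,B,E)$ by $E$. This group is of type $(S)$.

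If $B$ has genus $1$, then $X'=\C^2/\Pi$, where $\Pi$ consists of maps $(z,w)\mapsto(z+\alpha,\,w+\bar\alpha z+c)$ and $\alpha$ runs through a lattice \cite{Ko}. In a subgroup of finite index, automorphisms lift to maps $(z,w)\mapsto(z+\beta,\,w+h(z))$ normalizing $\Pi$. This forces $h(z+\alpha)-h(z)$ to be constant for all $\alpha$, so $h$ is affine. These lifts form a closed subgroup of the group of unipotent triangular affine maps, and Lemma \ref{lem:lie} applies.

\medskip\noindent\textbf{Step 2: Inoue surfaces.}
Here $X=(\HH\times\C)/\Pi$ with $\Pi=\Pi_0\rtimes\langle\gamma_0\rangle$, where
\[\gamma_0(z,w)=(\alpha z,\,\delta w+\tau),\qquad \alpha>1,\quad|\delta|\leq1,\]
and $\Pi_0$ consists of maps $(z,w)\mapsto(z+t,\,w+uz+v)$, the numbers $t$ forming a dense subgroup of $\R$ \cite{In}. By Liouville's theorem, a lift of an automorphism has the form
\[g(z,w)=(\varphi(z),\,a(z)w+b(z)).\]
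The map $\varphi$ normalizes the image of $\Pi$ in $\Aut\HH$, whose only fixed point on the boundary is $\infty$. So $\varphi$ is affine, and $g$ normalizes $\Pi_0$. The relations $g\gamma=\gamma'g$ with $\gamma,\gamma'\in\Pi_0$ give $a(z+t)=a(z)$, so $a$ is constant. They then give $b''(z+t)=b''(z)$, so $b''$ is constant. The relation $g\gamma_0=\gamma'g$ with $\gamma'\in\Pi$ gives $\alpha^2b''=\delta b''$, so $b''=0$. Thus the lifts form a closed subgroup of the connected solvable group of triangular affine automorphisms of $\HH\times\C$, and $\Aut X$ is of type $(S)$.

\medskip\noindent\textbf{Step 3: Hopf surfaces.}
Here $X=(\C^2\setminus\{0\})/\Pi$, and $\Pi$ has a central subgroup of finite index generated by a contraction $\gamma$ \cite{Ko}. Replacing $\gamma$ by a power, we may assume that $\langle\gamma\rangle$ is characteristic. By Hartogs' theorem, $\Aut X=N/\Pi$, where $N$ is the normalizer of $\Pi$ in the group of automorphisms of $\C^2$ fixing $0$. Since $\gamma^{-1}$ is not a contraction, $N$ centralizes $\gamma$. As $\Hom(\Pi/\langle\gamma\rangle,\Z)=0$, an element of $N$ which acts trivially on the finite group $\Pi/\langle\gamma\rangle$ centralizes $\Pi$. Therefore the centralizer $Z$ of $\Pi$ has finite index in $N$.

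In Poincar\'e--Dulac coordinates, the centralizer of $\gamma$ is an algebraic subgroup either of $\GL_2(\C)$ or of the solvable group of maps $(z,w)\mapsto(az+bw^m,dw)$, for some fixed $m$ \cite{Na}. Hence $Z$ is a linear algebraic group acting algebraically on $\C^2$, and $\pi_0(\Aut X)$ is finite.

Let $x\in X$ be the image of $v\in\C^2\setminus\{0\}$, and put $Z_x=\{g\in Z\mid gv\in\Pi v\}$. Writing $gv=\pi_g^{-1}v$ defines a continuous morphism $g\mapsto\pi_g$ from $Z_x$ to the virtually cyclic discrete group $\Pi$. Its kernel is the stabilizer of $v$ in $Z$, which is algebraic and solvable. So $Z_x$ is of type $(S)$. Its image has finite index in the stabilizer of $x$, which proves $(*)$.

\medskip\noindent\textbf{Step 4: Kato surfaces.}
A Kato surface $X$ is constructed from a contracting, non-invertible germ $F\colon(\C^2,0)\to(\C^2,0)$. The invertible germs commuting with $F$ induce automorphisms of $X$, and the automorphisms so obtained form a subgroup of finite index of $\Aut X$ \cite{Dl}. A holomorphic family of germs induces a holomorphic family of automorphisms. By \cite{Dl,Fa}, we may take $F$ in one of the two forms
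\begin{align}
F(z,w)&=(cw^sz+P(w),\,q(w)),\label{eq:tri}\\
F(z,w)&=(z^{a_{11}}w^{a_{12}},\,z^{a_{21}}w^{a_{22}}).\label{eq:mon}
\end{align}
In \eqref{eq:tri}, $c\neq0$, $s\geq1$, $P$ is a polynomial vanishing at $0$, and either $q(w)=\alpha w$ with $0<|\alpha|<1$ or $q(w)=w^k$ with $k\geq2$. In \eqref{eq:mon}, the matrix $A=(a_{ij})\in\GL_2(\Z)$ has non-negative entries and a power with positive entries. Let $g$ be an invertible germ commuting with $F$.

In case \eqref{eq:tri}, $g$ preserves the critical set $\{w=0\}$, so $g=(h,wu)$ with $u$ a unit. If $q(w)=\alpha w$, then $u\circ F=u$. If $q(w)=w^k$, then $u\circ F=u^k$, so $\ell=\log(u/u(0))$ satisfies $\ell=k^{-m}\ell\circ F^m$ for all $m$. Since $F^m\to0$, the unit $u$ is constant in both cases. Differentiating the first coordinate of $gF=Fg$ with respect to $z$ gives $h_z\circ F=u^sh_z$. As $h_z(0)\neq0$, we get $u^s=1$, and $h_z$ is constant.

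Thus a subgroup of finite index of the centralizer of $F$ consists of the germs $(az+b(w),\,w)$ with $a\neq0$, $b(0)=0$ and
\[(a-1)P+b\circ q-cw^sb=0.\]
This equation is linear in $(a-1,b)$. Suppose that $a=1$ and that $b\neq0$ vanishes to order $m$. Comparing orders shows that $q(w)=w^k$ and $m=s/(k-1)$. So the space of solutions has dimension at most $2$, and our subgroup is a connected solvable Lie group. By Lemma \ref{lem:lie}, $\Aut X$ is of type $(S)$.

In case \eqref{eq:mon}, we replace $F$ by a power so that all $a_{ij}\geq2$. The critical set is then $\{zw=0\}$. In a subgroup of index at most $2$, we have $g=(zu,wv)$ with units $u$ and $v$. The point $(u(0),v(0))\in(\C^*)^2$ is fixed by the monomial map $F$. This leaves finitely many possibilities, because $1$ is not an eigenvalue of $A$. The vector $\ell=(\log(u/u(0)),\log(v/v(0)))$ satisfies $\ell\circ F=A\ell$, hence $\ell=A^{-m}\ell\circ F^m$. Since $\|F^m(x)\|\leq\|x\|^{2^m}$ near $0$, we get $\ell=0$. So $\Aut X$ is finite.

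\medskip\noindent\textbf{Step 5: blow-ups.}
Let $X$ be non-K\"ahler and not minimal. It has a unique minimal model $X_0$, to which all automorphisms descend (see \cite{PS}). This identifies $\Aut X$ with the closed subgroup of $\Aut X_0$ preserving the set of blown-up points, including the infinitely near ones. A closed subgroup of finite index of $\Aut X$ therefore fixes a point of $X_0$. By $(*)$ and Lemma \ref{lem:lie}, $\Aut X$ is of type $(S)$.
\end{proof}

\subsection{K\"ahler threefolds}
For a bimeromorphic self-map $f$ of a compact K\"ahler manifold, let $d_1(f)$ be its first dynamical degree. If $f$ is an automorphism, this is the spectral radius of $f^*$ on $H^{1,1}$, and it is the eigenvalue of a non-zero nef class. Moreover, $d_1(f)>1$ if and only if $d_1(f^{-1})>1$. We need the following case of the product formula of \cite{DNT}.

\begin{prop}\label{prop:product}
Let $\varphi\colon X\dashrightarrow Y$ be a dominant meromorphic map between compact K\"ahler manifolds with $\dim X-\dim Y\leq1$. Let $f$ and $g$ be bimeromorphic self-maps of $X$ and $Y$ with $\varphi f=g\varphi$. Then $d_1(f)=d_1(g)$.
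\end{prop}

\begin{lem}\label{lem:torus}
If $T$ is a non-projective complex torus of dimension $3$, then $\End(T)^\times$ is virtually solvable.
\end{lem}
\begin{proof}
Suppose not. By Wedderburn's theorem, $\End(T)\otimes\Q$ is the direct sum of its radical and a semisimple subalgebra. The image of $\End(T)^\times$ in some simple factor $R$ of this subalgebra is not virtually solvable. Unit groups of orders of $R$ are commensurable, so none of them is virtually solvable. The unit element of $R$ gives an isogeny $T\sim T_1\times T_2$, with $R$ a unital subalgebra of $\End(T_1)\otimes\Q$. Hence $\End(T_1)^\times$ is not virtually solvable, and $\dim T_1\geq2$.

If $\dim T_1=2$, then $T_1$ is projective by Proposition \ref{prop:CD} and $T_2$ is a curve, so $T$ is projective. If $\dim T_1=3$, write $R=M_r(D)$ with $D$ a division algebra. Then $T$ is isogenous to an $r$-th power, so $r=1$ or $r=3$. If $r=3$, then $T$ is projective. If $r=1$, then $\dim_\Q D$ divides $6$, so $D$ is commutative. Each case is a contradiction.
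\end{proof}

\begin{thm}\label{thm:threefolds}
If $X$ is a non-projective compact K\"ahler threefold, then $\Aut^*X$ is virtually solvable. Consequently $\Aut X$ is of type $(P)$.
\end{thm}
\begin{proof}
The second assertion follows from the first by the theorems of Fujiki--Lieberman and Malcev. Suppose that the first is false. By \cite{Ti}, $\Aut X$ contains a non-abelian free group $\Phi$ acting faithfully on $H^2(X,\Q)$. We claim:

\smallskip
$(**)$ \emph{Every non-abelian subgroup of $\Phi$ contains an element $f$ with $d_1(f)>1$.}
\smallskip

\noindent Indeed, suppose that $d_1=1$ on a subgroup. Then all eigenvalues of its elements on $H^{1,1}$ have modulus $1$. The same holds on $H^{2,2}$ by duality, and on $H^{2,0}$ because $[\omega\wedge\bar\omega]\neq0$ for a non-zero holomorphic $2$-form $\omega$. By Kronecker's theorem, all eigenvalues on $H^2$ are roots of unity. The elements acting trivially modulo $3$ on the integral lattice are then unipotent. By Kolchin's theorem the subgroup is virtually nilpotent, and being free, it is cyclic. This proves $(**)$.

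We will also use that any morphism from $\Phi$ to a virtually solvable group has non-abelian kernel. Since $X$ is K\"ahler and not projective, it is not Moishezon. By the minimal model program and abundance for K\"ahler threefolds \cite{HP,CHP,DaOu}, either $X$ is uniruled, or it has a terminal K\"ahler minimal model with semi-ample canonical class. In the second case $\kappa(X)\in\{0,1,2\}$.

\medskip\noindent\textbf{Step 1: $X$ is uniruled.}
Since $h^{2,0}(X)\neq0$, the base of the rational quotient of $X$ is a K\"ahler surface $S$, and the general fibre is a rational curve. The surface $S$ is not projective, for otherwise $X$ would be Moishezon. Taking $S$ minimal, we get a morphism $\Phi\to\Aut S$. By Proposition \ref{prop:CD}, a non-abelian subgroup of $\Phi$ acts trivially on $H^2(S,\Q)$. This contradicts $(**)$ and Proposition \ref{prop:product}.

\medskip\noindent\textbf{Step 2: $\kappa(X)=0$.}
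Let $X_0$ be a minimal model; its canonical class is torsion. By \cite{BGL}, $X_0$ has a finite cover $X_1$, \'etale in codimension one, which is a product of a torus and of irreducible Calabi--Yau and symplectic varieties. The threefold $X_1$ is terminal, so its singularities are isolated, and it is not projective. Hence $X_1$ is a non-projective torus, or a product $E\times S$ of an elliptic curve and a smooth non-projective K3 surface.

Passing to an \'etale cover of $X_1$, we may assume that $\pi_1(X_1)$ is characteristic in $\pi_1(X_0^{\mathrm{reg}})$. Bimeromorphic self-maps of $X_0$ are isomorphisms in codimension one, so they lift to $X_1$. As $\Phi$ is free, its action lifts. Now a bimeromorphic self-map of a torus is an automorphism. A bimeromorphic self-map of $E\times S$ preserves the Albanese map, and it lies in $\Aut E\times\Aut S$ because $S$ is minimal and $\Aut S$ is discrete. By Lemma \ref{lem:torus} and Proposition \ref{prop:CD}, a non-abelian subgroup of $\Phi$ acts trivially on $H^2(X_1,\Q)$. Again this contradicts $(**)$ and Proposition \ref{prop:product}.

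\medskip\noindent\textbf{Step 3: $\kappa(X)\geq1$, reduction to the fibres.}
By \cite[Theorem A]{NZ}, every automorphism of a compact K\"ahler manifold induces a map of finite order on the base $B$ of the Iitaka fibration. Replacing $\Phi$ by the group generated by powers of two of its generators, we may assume that it acts trivially on $B$. If $\kappa(X)=2$, this contradicts $(**)$ and Proposition \ref{prop:product}.

So $B$ is a curve. Choose a K\"ahler modification $\pi\colon X'\to X$ on which the Iitaka fibration is holomorphic. Let $Y\subset X'$ be a general fibre, let $j=\pi|_Y$, and let $\nu\colon Y\to Y_0$ be the minimal model of $Y$. We have $\kappa(Y_0)=0$. By $(**)$, there is an $f$ in the \emph{commutator subgroup} of $\Phi$ with $\lambda=d_1(f)>1$. It induces an automorphism $f_0$ of $Y_0$. Since $h^{2,0}(Y_0)\leq1$, this automorphism acts trivially on $H^{2,0}(Y_0)$. Computing on a resolution of the graph of the self-map induced by $f$ on $Y$, one sees that the map
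\[\rho=\nu_*j^*\colon H^2(X,\R)\to H^2(Y_0,\R)\]
satisfies $\rho f^*=f_0^*\rho$.

Let $\eta_+$ and $\eta_-$ be non-zero nef classes with $f^*\eta_+=\lambda\eta_+$ and $f^*\eta_-=d_1(f^{-1})^{-1}\eta_-$. Let $y$ be the class of $\pi_*Y$, which is fixed by $f^*$, and let $\omega_0$ be a K\"ahler class on $X$. Since $\pi_*Y$ moves without fixed components, $y^2\cdot\omega_0\geq0$. The classes $\eta_\pm$ are not proportional to $y$, so the Hodge index theorem gives $\eta_\pm\cdot y\cdot\omega_0>0$. Thus the nef classes $j^*\eta_\pm$ are non-zero. The kernel of $\nu_*$ is negative definite, so the classes $\rho(\eta_\pm)$ are non-zero as well. In particular, $\lambda$ is an eigenvalue of $f_0^*$.

By the Hodge index theorem on $Y_0$, the eigenvalues of $f_0^*$ on $H^2(Y_0,\C)$ are $\lambda$, $\lambda^{-1}$ and numbers of modulus $1$. It follows that $f^*\eta_-=\lambda^{-1}\eta_-$. The classes $j^*\eta_+$ and $j^*\eta_-$ are not proportional, so
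\begin{equation}\label{eq:pos}
\eta_+\cdot\eta_-\cdot y=j^*\eta_+\cdot j^*\eta_->0.
\end{equation}

\medskip\noindent\textbf{Step 4: the classes $\eta_\pm$ are algebraic.}
Let $\omega\neq0$ be a holomorphic $2$-form on $X$ with $f^*\omega=\mu\omega$. We claim that $\mu=1$ or $|\mu|=\lambda^{\pm1/2}$. Take a general fibre $Y$ along which $\pi^*\omega$ does not vanish identically. If $j^*\omega\neq0$, then $\mu=1$. Otherwise we can write $\pi^*\omega=dt\wedge\theta$ along $Y$, where $t$ is a local coordinate on $B$ and $\theta\neq0$ is a holomorphic $1$-form on $Y$. Then $\mu$ is an eigenvalue of $f_0^*$ on $H^{1,0}(Y_0)$. The surface $Y_0$ is not bielliptic, since its Albanese fibration would force $d_1(f_0)=1$. So it is a torus, and the two eigenvalues on $H^{1,0}(Y_0)$ have moduli $\lambda^{1/2}$ and $\lambda^{-1/2}$. This proves the claim.

Let $Q\in\Z[t]$ be the characteristic polynomial of $f_0^*$ on $H^2(Y_0,\Q)$, with all factors $t-1$ removed. By the claim, no root of $Q$ is an eigenvalue of $f^*$ on $H^{2,0}(X)$. So the kernel of $Q(f^*)$ is a rational Hodge substructure of $H^2(X,\Q)$ of type $(1,1)$. Its real span contains $\eta_\pm$. Hence $\eta_\pm\in\NS(X)\otimes\R$.

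The class $\xi=\pi^*(\eta_++\eta_-)+[Y]\in\NS(X')\otimes\R$ is nef, and $\xi^3\geq6\,\eta_+\cdot\eta_-\cdot y>0$ by \eqref{eq:pos}. So $\xi$ is big \cite{DP}. Bigness is an open condition, hence $X'$ carries a big line bundle. Then $X$ is Moishezon, a contradiction.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}
If $X$ has a real structure, its real structures up to equivalence are classified by $H^1(\Z/2\Z,\Aut X)$. Following Borel and Serre \cite{BS}, one bounds such a set by treating the discrete quotient and the continuous part of the group separately. This was done for rational surfaces in \cite{Be}, and for projective varieties with virtually solvable group of components in \cite{DGLOWY}. Our groups need not be algebraic, so we use the following version for Lie groups.

\begin{prop}\label{prop:finite}
Let $L$ be a Lie group of type $(P)$ and $G$ a finite group. There are finitely many morphisms $G\to L$ up to conjugation by $L$.
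\end{prop}
\begin{proof}
A virtually polycyclic group has finitely many conjugacy classes of finite subgroups \cite[Ch.~8]{Se}. Let $L_1,\dots,L_r\subset L$ be the preimages of representatives of these classes in $\pi_0(L)$. Every morphism $G\to L$ is conjugate to one with values in some $L_i$.

The group $L_i$ has finitely many components. So it has a compact subgroup $K_i$ containing a conjugate of each of its compact subgroups \cite[Ch.~XV]{Ho}. The space $\Hom(G,K_i)$ is compact. Its $K_i$-orbits are open by Weil's rigidity theorem \cite{We}, because $H^1(G,\mathrm{Lie}\,K_i)=0$ for every linear action of the finite group $G$. Hence there are finitely many orbits.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorems \ref{thm:surfaces} and \ref{thm:threefolds}, $\Aut X$ is of type $(P)$, which is the first assertion. It has index at most $2$ in $\KAut X$, so $\KAut X$ is of type $(P)$ too. By Proposition \ref{prop:finite}, the Klein actions of a finite group $G$ form finitely many classes under $\KAut X$. Each of these is the union of at most two classes under $\Aut X$. Real structures are particular Klein actions of $\Z/2\Z$.
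\end{proof}

\section{Some further results}\label{sec:other}
\subsection{Higher dimensions}
Theorem \ref{main} cannot be extended to larger dimensions.

\begin{prop}
There is a non-K\"ahler compact complex threefold with infinitely many non-equivalent real structures. For every $n\geq4$, there is a non-projective compact K\"ahler manifold of dimension $n$ with the same property.
\end{prop}
\begin{proof}
Let $S$ be a smooth projective rational surface with infinitely many non-equivalent real structures \cite{DOY}. Suppose that $X\to S$ is a holomorphic fibre bundle with compact connected fibres, that every real structure of $S$ lifts to a real structure of $X$, and that every meromorphic function on $X$ comes from $S$. By the last condition, an automorphism of $X$ maps general fibres to fibres. By continuity it maps all fibres to fibres, so it descends to an automorphism of $S$. Hence non-equivalent real structures have non-equivalent lifts.

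For the threefold, take the complement of the zero section in the canonical bundle of $S$, divided by $v\mapsto2v$. Real structures lift naturally. Since $S$ is simply connected and $K_S$ is not torsion, $b_1(X)=1$. So $X$ is neither K\"ahler nor Moishezon, and its field of meromorphic functions is $\C(S)$.

For $n\geq4$, put $g=n-2$ and take $X=S\times T$ with $T=\C^g/(\Z^g+iM\Z^g)$, where $M\in\GL_g(\R)$ has algebraically independent entries. Complex conjugation acts on $T$. An integral alternating form $\left(\begin{smallmatrix}A&B\\-{}^tB&C\end{smallmatrix}\right)$ on the lattice is of type $(1,1)$ only if $C={}^tMAM$ and ${}^tMB={}^tBM$. As $g\geq2$, this forces $A=B=C=0$. So $\NS(T)=0$, and all meromorphic functions on $T$ are constant.
\end{proof}

\subsection{Tits alternative}
Nothing in this subsection depends on \cite{Op}. Let $X$ be a minimal surface of class VII with $b_2(X)=n>0$. We recall some standard facts \cite{BHPV,Te}. The surface $X$ has finitely many irreducible curves, $b_1(X)=1$ and $\chi(\cO_X)=0$. The map $c_1\colon\Pic X\to H^2(X,\Z)$ is onto, with kernel $\Pic^0X\simeq H^1(X,\Z)\otimes\C^*$. By Donaldson's theorem, $H^2(X,\Z)$ modulo torsion has a basis $e_1,\dots,e_n$ with $e_i\cdot e_j=-\delta_{ij}$ and $c_1(K_X)=\sum e_i$. By Riemann--Roch, a line bundle $L$ of class $\sum a_ie_i$ therefore satisfies
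\begin{equation}\label{eq:RR}
\chi(L)=-\sum_i\frac{a_i(a_i-1)}2.
\end{equation}

\begin{lem}\label{lem:lefschetz}
An automorphism $f$ of $X$ which acts trivially on $\Pic X$ has infinitely many fixed points.
\end{lem}
\begin{proof}
Suppose that the fixed scheme $Z$ of $f$ is finite. The map $f$ acts trivially on $H^*(X,\Q)$, so the topological Lefschetz formula gives $\dim\cO(Z)=n$. An isomorphism $f^*L\simeq L$ restricts on $Z$ to multiplication by a unit $w_L\in\cO(Z)$, and these units are multiplicative under tensor products. The holomorphic Lefschetz formula for isolated, possibly degenerate, fixed points \cite{To} reads
\[\sum_q(-1)^q\tr\bigl(f\mid H^q(X,L)\bigr)=\Res(w_L).\]
Here $\Res\colon\cO(Z)\to\C$ is the sum of the Grothendieck residues with respect to $\mathrm{id}-f$. By local duality, the pairing $(a,b)\mapsto\Res(ab)$ is non-degenerate.

Choose line bundles $L_i$ of class $e_i$. There are only countably many effective divisors on $X$. So we can choose $L_0\in\Pic^0X$ such that $H^0$ and $H^2$ vanish for all the bundles $L_0\otimes L_i$ and $L_0\otimes L_i\otimes L_j$, $1\leq i,j\leq n$. By \eqref{eq:RR}, their $H^1$ also vanishes, except that $H^1(L_0\otimes L_i^2)$ is a line. Fix isomorphisms $f^*L_i\simeq L_i$ for $0\leq i\leq n$, with associated units $w_i$. The pairing $\langle a,b\rangle=\Res(w_0ab)$ is non-degenerate, and the Lefschetz formula gives, for $1\leq i,j\leq n$,
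\[\langle w_i,w_i\rangle\neq0,\qquad\langle w_i,w_j\rangle=0\quad(i\neq j),\qquad\langle1,w_i\rangle=0.\]
By the first two relations, $w_1,\dots,w_n$ is a basis of $\cO(Z)$. By the third, $1$ lies in the kernel of the pairing. This is a contradiction.
\end{proof}

\begin{thm}\label{thm:solv}
If $X$ is a minimal surface of class VII with $b_2(X)>0$, then $\Aut X$ is virtually solvable.
\end{thm}
\begin{proof}
Suppose first that the classes of the irreducible curves are linearly dependent in $H^2(X,\Q)$. Since the intersection form is negative definite, there is then a non-zero effective divisor of square zero. By \cite{En}, $X$ is an Enoki surface, hence a Kato surface. Step 4 of the proof of Theorem \ref{thm:surfaces} shows that $\Aut X$ is virtually solvable. We now assume that these classes are linearly independent.

The subgroup $G_1$ acting trivially on $H^1(X,\Z)$ and $H^2(X,\Z)$ has finite index, because the intersection form is definite. The formula $f\mapsto(L\mapsto f^*L\otimes L^{-1})$ defines a morphism from $G_1$ to the abelian group $\Hom(\Pic X,\Pic^0X)$. Let $G_2$ be its kernel. By Lemma \ref{lem:lefschetz}, each non-trivial element of $G_2$ fixes a curve pointwise. If $X$ has no curve, we are done. Otherwise $G_2$ is a finite union of pointwise stabilizers of curves. By B.~H.~Neumann's lemma, one of them has finite index. Call it $G_3$, and call the curve $C$.

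Filter $G_3$ by the normal subgroups of elements congruent to the identity modulo $I_C^k$ at a general point of $C$, for $k\geq1$. The first quotient is metabelian and the others are abelian. So it suffices to bound the multiplicity of $C$ in the divisorial part $D$ of the fixed scheme of $f$, for $f\in G_3\setminus\{1\}$.

Near the fixed locus, $x\mapsto\exp_x^{-1}f(x)$ is a section of $T_X$, whose localized Euler number is the Lefschetz number $n$. In local coordinates, $f(x)-x=s_D(x)v(x)$, where $s_D$ is an equation of $D$ and $v$ is holomorphic with isolated zeros. Dividing our section by $s_D$ thus gives a continuous section of $T_X(-D)$, whose zeros are isolated and have positive index. Comparing the two localized Euler numbers gives the residual intersection inequality
\[n+K_X\cdot D+D^2\geq0.\]
Since the intersection form is negative definite, this bounds the class of $D$. By linear independence, it bounds the multiplicities of $D$.
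\end{proof}

\begin{cor}
Let $X$ be any compact complex surface. Every subgroup of $\Aut X$ is virtually solvable or contains a non-abelian free group.
\end{cor}
\begin{proof}
This property is stable under subgroups and extensions. By \cite{Ti}, it holds for linear groups in characteristic zero, and hence for connected Lie groups. So it holds for groups of type $(P)$, and for $\Aut X$ when $X$ is K\"ahler. If $X$ is not K\"ahler, we may assume that it is minimal. We then apply Steps 1 to 3 of the proof of Theorem \ref{thm:surfaces}, or Theorem \ref{thm:solv}.
\end{proof}

\end{document}
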